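# Closed-Loop Sensor Scheduling for Detection of Correlated Random Fields: One Feedback Slot Is Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fusion center tests between two Gaussian fields by collecting linear measurements, each of which may depend on the data already received. The optimal error exponent of the miss probability is determined for arbitrary covariances and arbitrary scheduling constraints, provided that one slot is unconstrained. It is attained by a fixed schedule followed by a single data-dependent slot. For a noiseless channel, the optimal operating characteristic is found at every sample size, up to one slot. For noiseless sensors, the exponent is found for every signal law, Gaussian or not. For a Gauss–Markov field, the feedback slot makes uniform spacing optimal at every signal-to-noise ratio (SNR) and removes the known phase transition at SNR one. In a dense deployment at low SNR, it improves on every fixed placement by a factor approaching 4.62.

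## 1. Introduction

Transmissions use up the energy of a sensor network, so a fusion center should request only the data that best separate the hypotheses. When the field is correlated, the data already received say something about which data these are.

Sung, Tong and Poor [1] considered a stationary Gauss–Markov field $s(x)$ with covariance $\Pi_0e^{-A|x|}$ and the hypotheses
$$H_0:\ y_i=w_i,\qquad H_1:\ y_i=s(x_i)+w_i, \tag{1}$$
where the $w_i$ are i.i.d. $\mathcal N(0,\sigma^2)$. For sensors with spacing $\Delta$, they showed that the Neyman–Pearson miss probability has exponent
$$\frac12\log\frac{R_e}{\sigma^2}+\frac12\frac{\tilde R_e}{R_e}-\frac12 . \tag{2}$$
Here $R_e$ and $\tilde R_e$ are the steady-state variances of the Kalman innovations under $H_1$ and $H_0$. The exponent increases with $\Delta$ if the SNR $\Gamma=\Pi_0/\sigma^2$ exceeds one, and peaks at a finite spacing if $\Gamma<1$.

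Their schedule is *open-loop*: it is fixed before any data arrive. We ask what the best *closed-loop* schedule can achieve. In each slot the fusion center either polls one sensor or receives a weighted sum of readings, as in amplify-and-forward transmission over a shared channel. This is a stochastic control problem whose state is a pair of posterior laws for the whole field. We show that it has an explicit solution.

### 1.1 Summary of Results

We fix the false alarm level $\alpha\in(0,1)$ and minimize the miss probability $P_M$.

- **General solution (Theorem 1).** Take two zero-mean Gaussian hypotheses, any constraint on $n$ slots, and one unconstrained slot. The optimal value of $-\log P_M$ is $\sup_BK(B)+O(\sqrt n)$, where $K$ is an explicit function of a *fixed* schedule $B$. Only the last slot needs feedback. No stationarity or Markov property is assumed.
- **Noiseless channel (Theorem 2).** One explicit scheme, with $n$ fixed slots and one feedback slot, is at least as good as every closed-loop scheme with $n$ slots, simultaneously for all $\alpha$. Feedback can save half of the slots and no more.
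- **Noiseless sensors (Theorem 3).** Under an energy constraint, and for every signal law, the optimal exponent is that of a matched filter which is told the realization of the signal. For a Gaussian field it is the water-filling capacity.
- **Placement (Theorems 4 and 5).** In model (1), with one unconstrained slot, uniform spacing is optimal at every SNR. In a dense deployment the last two terms of (2) disappear. If every slot must poll a single sensor, feedback still beats every fixed placement at every SNR, and the optimal exponent for a generic stationary field is $\frac12\log(1+\Gamma)$.

We do not determine the exact exponent of the Gauss–Markov field when every slot must poll a single sensor.

### 1.2 Related Work

The open-loop analysis of [1, 2] has been extended to periodic and clustered placements [3] and to irregular samples [4]. Kadota and Shepp [5] found the best fixed linear observables for two Gaussian hypotheses. Bianchi, Jakubowicz and Roueff [6] found the best orthogonal precoders for a stationary signal in noise. Theorems 2 and 3 solve closed-loop versions of these two problems.

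Several known results say that feedback does not help. Optimal measurement schedules for linear-quadratic-Gaussian control can be computed in advance [7]. For two hypotheses and memoryless observations, feedback does not improve the fixed-length error exponents [8, 9]. Arias-Castro [10] showed that it does not change the order of the signal strength needed to detect a sparse vector; the converse in Theorem 3 refines his use of Jensen's inequality. For dependent observations, Tajer, Heydari and Poor [11] study data-driven selection of single nodes under an expected-delay criterion. We know of no earlier determination of the closed-loop exponent for linear measurements of a correlated field.

The proof of Theorem 2 uses two classical ideas, Blackwell's comparison of experiments [12] and the self-decomposability of the gamma law. The last slot in Theorem 3 sends the received data back as weights, which resembles detection by time reversal [13].

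## 2. System Model

The readings of $N$ sensors form a vector $y\in\mathbb R^N$, with
$$H_j:\ y\sim\mathcal N(0,\Sigma_j),\qquad j=0,1 .$$
The eigenvalues of $\Sigma_0$ and $\Sigma_1$ lie in $[1/\kappa,\kappa]$. In slot $t$ the fusion center receives
$$z_t=b_t^Ty+v_t ,$$
where the channel noises $v_t$ are i.i.d. $\mathcal N(0,\nu)$ with $\nu\ge0$. The *energy* of the slot is $|b_t|^2$. Polling a single sensor corresponds to a coordinate vector $b_t$.

In a closed-loop schedule, $b_t$ is a measurable function of $z_1,\dots,z_{t-1}$ and of an independent random seed. The detector may also use the seed. All densities below are conditional on it.

Let $B$ be the $n\times N$ matrix with rows $b_t^T$. A constraint is any nonempty set $\mathcal B$ of such matrices, and a schedule is *admissible* if $B\in\mathcal B$ for every outcome. This covers restrictions on energy, on the sensors that may be polled, and on the route of a mobile collector. If $\nu=0$, we take the members of $\mathcal B$ to have full row rank. A *free slot* is an additional slot whose weights are unrestricted.

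Define
$$\Omega=\Sigma_0^{-1}-\Sigma_1^{-1},\qquad \Sigma_\theta=(\Sigma_0^{-1}-\theta\Omega)^{-1},\qquad R_\theta=B\Sigma_\theta B^T+\nu I$$
for $-\theta_0\le\theta\le1$, where $\theta_0=1/(2\kappa^2)$. We have $\|\Omega\|\le\kappa$, so $0\prec\Sigma_\theta\preceq2\kappa I$ on this interval and $\Sigma_\theta\preceq\kappa I$ for $\theta\ge0$.

If $y\sim\mathcal N(0,\Sigma_\theta)$, the received vector $z$ has density
$$p_\theta(z)=\det(2\pi R_\theta)^{-1/2}e^{-q_\theta/2},\qquad q_\theta=z^TR_\theta^{-1}z . \tag{3}$$
Given $z$, the vector $y$ is Gaussian with mean and covariance
$$m_\theta=\Sigma_\theta B^TR_\theta^{-1}z,\qquad V_\theta=\Sigma_\theta-\Sigma_\theta B^TR_\theta^{-1}B\Sigma_\theta .$$
These formulas also hold in closed loop, with $B=B(z)$. Indeed, $b_t$ is a constant given the past. By induction on $t$, each predictive density and each posterior law is therefore the same as for the fixed schedule with those rows.

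## 3. Error Exponent

For a fixed matrix $B$, put
$$G_\theta(B)=\tfrac12\big[(1-\theta)\log\det R_0+\theta\log\det R_1-\log\det R_\theta\big],$$
$$K(B)=\frac12\log\frac{\det R_1}{\det R_0}-\frac12\operatorname{tr}\big(R_0^{-1}B\Sigma_0\Omega\Sigma_0B^T\big). \tag{4}$$
Let $K^*=\sup_{B\in\mathcal B}K(B)$. For any schedule, let $Z_\theta$ be the expectation under $H_0$ of the $\theta$-th power of the likelihood ratio of all received data. Constants in the next theorem depend only on $\kappa$ and $\alpha$.

**Theorem 1 (Error exponent).**

(i) *Every admissible closed-loop schedule, with any detector of level $\alpha$, satisfies*
$$-\log Z_\theta\le\sup_{B\in\mathcal B}G_\theta(B)\quad(0<\theta<1),\qquad -\log P_M\le K^*+C\sqrt n .$$

(ii) *Fix $B\in\mathcal B$, $0<\theta<1$ and $\mathcal E>2\kappa^3\nu$. Run $B$ in open loop. Then use one slot of energy $\mathcal E$ with weights proportional to $g=\Omega m_\theta$. This schedule satisfies*
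$$-\log Z_\theta\ge G_\theta(B)-\kappa^3\theta n\nu/\mathcal E .$$
*For $\theta=1/(2\sqrt n)$ it has a detector of level $\alpha$ with*
$$-\log P_M\ge K(B)-C\sqrt n-\kappa^3n\nu/\mathcal E .$$

(iii) *Suppose that $k\ge1$ free slots may be inserted anywhere among the $n$ constrained slots. The optimum over all closed-loop schedules and detectors of level $\alpha$ is*
$$-\log P_M=K^*+O(\sqrt n+k).$$
*It is attained to this accuracy by a fixed schedule and one final slot of energy $O((1+\nu)\sqrt n)$.*

*Proof.* **Step 1: an identity.** By (3), every closed-loop schedule satisfies, pointwise in $z$,
$$p_0^{1-\theta}p_1^\theta=p_\theta\exp\Big\{-G_\theta(B)+\tfrac12\big[q_\theta-(1-\theta)q_0-\theta q_1\big]\Big\}. \tag{5}$$
Fix $z$ and $B$, and first assume $\nu>0$. Completing the square gives
$$F_\theta(y):=y^T\Sigma_\theta^{-1}y+|z-By|^2/\nu=q_\theta+(y-m_\theta)^TV_\theta^{-1}(y-m_\theta).$$
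Since $F_\theta$ is affine in $\theta$, its minimum $q_\theta$ is concave in $\theta$. Hence the square bracket in (5) is nonnegative for $0\le\theta\le1$ and nonpositive for $\theta<0$.

We also have $F_\theta=F_0-\theta y^T\Omega y=F_1+(1-\theta)y^T\Omega y$. Setting the gradient to zero at $m_\theta$ gives
$$m_\theta-m_0=\theta V_0g,\qquad m_1-m_\theta=(1-\theta)V_1g .$$
Put $D=g^T(\theta V_0+(1-\theta)V_1)g$. Adding these two equations, and evaluating $F_\theta=(1-\theta)F_0+\theta F_1$ at $m_\theta$, we obtain
$$g^T(m_1-m_0)=D,\qquad q_\theta-(1-\theta)q_0-\theta q_1=\theta(1-\theta)D. \tag{6}$$
Concavity and (6) extend to $\nu=0$ by continuity.

**Step 2: a Taylor bound.** Differentiating in $\theta$ gives $\Sigma_\theta'=\Sigma_\theta\Omega\Sigma_\theta$ and $\Sigma_\theta''=2\Sigma_\theta\Omega\Sigma_\theta\Omega\Sigma_\theta$. Thus $G_0=0$ and $G_0'=K$. With $\omega=2\kappa^2$ we have
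$$-\omega R_\theta\preceq R_\theta'\preceq\omega R_\theta,\qquad 0\preceq R_\theta''\preceq2\omega^2R_\theta .$$
Since $(\log\det R)''=\operatorname{tr}(R^{-1}R'')-\operatorname{tr}[(R^{-1}R')^2]$, it follows that $|G_\theta''|\le\omega^2n$. Therefore
$$|G_\theta(B)-\theta K(B)|\le2\kappa^4n\theta^2. \tag{7}$$

**Step 3: the converse.** The function $p_\theta$ integrates to one. Integrating (5) thus proves the first claim of (i). For $\theta=-\epsilon$, with $\epsilon=\theta_0/\sqrt n$, it gives instead
$$Z_{-\epsilon}\le\sup_{B\in\mathcal B}e^{-G_{-\epsilon}(B)}\le\exp(\epsilon K^*+2\kappa^4n\epsilon^2).$$
Hölder's inequality on the event that $H_0$ is accepted gives $(1-\alpha)^{1+\epsilon}\le Z_{-\epsilon}P_M^\epsilon$. Taking logarithms and dividing by $\epsilon$ proves the second claim.

**Step 4: the feedback slot.** Put $\eta=\nu|g|^2/\mathcal E$. Given $z$, the rescaled output of the last slot has law $\mathcal N(g^Tm_j,\,g^TV_jg+\eta)$ under $H_j$.

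For two normal densities $f_0,f_1$ with variances $a_0,a_1$ and means differing by $D$, direct integration and the arithmetic–geometric mean inequality give
$$\int f_0^{1-\theta}f_1^\theta\le\exp\Big\{-\frac{\theta(1-\theta)D^2}{2(\theta a_0+(1-\theta)a_1)}\Big\}.$$
Here $\theta a_0+(1-\theta)a_1=D+\eta$, and $D^2/(D+\eta)\ge D-\eta$. The last slot therefore multiplies (5) by at most $e^{-\theta(1-\theta)(D-\eta)/2}$. This bound is trivially true if $D=0$, in particular if $g=0$. By (6) the terms in $D$ cancel, leaving
$$Z_\theta\le e^{-G_\theta(B)}\int p_\theta(z)\,e^{\theta\nu|g|^2/(2\mathcal E)}\,dz .$$
Under $p_\theta$, the vector $g$ is centered Gaussian. Its covariance has rank at most $n$ and is bounded by $\Omega\Sigma_\theta\Omega\preceq\kappa^3I$. The integral is thus at most
$$(1-\kappa^3\theta\nu/\mathcal E)^{-n/2}\le e^{\kappa^3\theta n\nu/\mathcal E}.$$

Now declare $H_1$ when the likelihood ratio exceeds $\tau=(Z_\theta/\alpha)^{1/\theta}$. The level is at most $\alpha$ by Markov's inequality, and $P_M\le\tau$. Together with (7), this proves (ii).

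**Step 5: free slots.** The function $K$ is invariant under permutations of the rows. We claim that appending a row changes it by $O(1)$.

The ratio $\det R_1/\det R_0$ is multiplied by a ratio of Schur complements. This ratio lies in $[\kappa^{-2},\kappa^2]$, because $\kappa^{-2}R_0\preceq R_1\preceq\kappa^2R_0$. The trace in (4) equals $\operatorname{tr}\Omega(\Sigma_0-V_0)$, and $V_0$ decreases by a matrix of rank at most one and norm at most $\kappa$. The claim follows.

Applying (i) to the enlarged matrices gives the upper bound in (iii). If $\nu=0$, we first replace redundant slots by linearly independent ones, and drop them once $y$ is known. In that case $K$ depends only on the row space, which contains the row space of a member of $\mathcal B$ with codimension at most $k$. The lower bound is (ii) with $\mathcal E=3\kappa^3(1+\nu)\sqrt n$. ∎

The proof shows what feedback is good for. After $n$ slots, the two posterior laws of $y$ differ in covariance and in mean. The covariances depend only on $B$, so they can be planned in advance. The difference of the means is random and can carry a divergence of order $n$. It is a single vector, however, and one slot collects all of that divergence.

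### 3.1 Properties of the Error Exponent

We next consider the two cases in which only one kind of noise is present. Both admit stronger conclusions.

First let $\nu=0$, with unrestricted weights. Choose linear coordinates $\xi_1,\dots,\xi_N$ that are independent under both hypotheses, with variance $1$ under $H_0$ and variances $\lambda_1\ge\dots\ge\lambda_N$ under $H_1$. For $n<N$ put
$$I=\{i\le n:\lambda_i>1\}\cup\{i>N-n:\lambda_i<1\}.$$
Let $\beta_n(\alpha)$ be the least miss probability of a detector of level $\alpha$ that observes $(\xi_i)_{i\in I}$.

**Theorem 2 (Noiseless channel).** *For every $\alpha$, every closed-loop schedule with $n$ slots has $P_M\ge\beta_n(\alpha)$. A single schedule, with $n$ fixed slots and one feedback slot, attains $\beta_n(\alpha)$ for all $\alpha$.*

*Proof.* Put $t_i=1-1/\lambda_i$. The log-likelihood ratio of $\xi$ is
$$L=\tfrac12\sum_i(t_i\xi_i^2-\log\lambda_i)=L_I+L_{I^c},$$
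where the sum is split according to $I$.

For achievability, define for $k\le n$
$$X_k=\sqrt{(t_k)_+}\;\xi_k,\qquad Y_k=\sqrt{(-t_{N+1-k})_+}\;\xi_{N+1-k}.$$
Measure $z_k=X_k-Y_k$ for each $k$, and then measure $\sum_kz_k(X_k+Y_k)$. The last output is $\sum_k(X_k^2-Y_k^2)$, which equals $2L_I$ up to a constant.

For the converse we use the following fact. If $\zeta\sim\mathcal N(0,1)$, $d\in\mathbb R$ and $0<c\le1$, then
$$(\zeta+d)^2\overset{\rm law}{=}c\zeta^2+W\quad\text{with $W$ independent of $\zeta$.} \tag{8}$$
Indeed, the ratio of the Laplace transforms of $(\zeta+d)^2$ and $c\zeta^2$ is
$$\Big(\frac{1+2cu}{1+2u}\Big)^{1/2}e^{-d^2u/(1+2u)}=\exp\Big\{-\int_0^\infty(1-e^{-ur})\rho(r)\,dr\Big\},$$
where
$$\rho(r)=\frac{e^{-r/2}-e^{-r/(2c)}}{2r}+\frac{d^2}4e^{-r/2}.$$
As $\rho$ is nonnegative and integrable, this ratio is the transform of a compound Poisson variable.

Take any schedule, written in the coordinates $\xi$. We may assume that its rows are linearly independent. Work under $H_0$ and condition on $z$ and the seed. Then $\xi$ is standard Gaussian on a translate of $\ker B$. Diagonalizing the form $\sum t_i\xi_i^2$ on $\ker B$ gives
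$$L=\text{const}+\sum_{j=1}^{N-n}\big(\tfrac12\tau_j\zeta_j^2+c_j\zeta_j\big),$$
with independent standard normal $\zeta_j$. By Cauchy interlacing, the eigenvalues can be ordered so that $t_j\ge\tau_j\ge t_{j+n}$.

Match each $i\notin I$ having $t_i>0$ with $j=i-n$. Match each $i\notin I$ having $t_i<0$ with $j=i$. In both cases $0<t_i/\tau_j\le1$. The matching is injective because it preserves signs. Complete the square in each matched term and apply (8) with $c=t_i/\tau_j$.

It follows that, conditionally on $z$ and the seed, $L$ has the law of $U+L'$. Here $L'$ is a copy of $L_{I^c}$, independent of $U$, $z$ and the seed. Since $\mathbb Ee^{L'}=1$,
$$\mathbb E[e^U\mid z]=\mathbb E_0[e^L\mid z]=p_1(z)/p_0(z). \tag{9}$$
Unconditionally, $U+L'$ and $L_I+L_{I^c}$ have the same law. The characteristic function of $L_{I^c}$ has no zeros, so $U$ has the law of $L_I$.

By (9) and Jensen's inequality, every detector of level $\alpha$ and every $\tau>0$ satisfy
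$$P_M+\tau\alpha\ge\mathbb E_0\min(p_1/p_0,\tau)\ge\mathbb E_0\min(e^{L_I},\tau).$$
If $\tau$ is the Neyman–Pearson threshold for $e^{L_I}$, the right side equals $\beta_n(\alpha)+\tau\alpha$. ∎

Since $|I|\le2n$, no closed-loop schedule with $n$ slots beats the best fixed schedule with $2n$ slots. The factor two is sharp. If exactly $n$ of the $\lambda_i$ lie on each side of one, a sufficient statistic requires $2n$ fixed slots, while $n+1$ suffice with feedback. If $\Sigma_1\succeq\Sigma_0$, then $|I|\le n$, and the principal components are optimal even among closed-loop schedules.

Now let the sensors be noiseless and $\nu=1$. Thus $y=0$ under $H_0$ and $y=s$ under $H_1$, where $s$ has an *arbitrary* law on $\mathbb R^N$. Any finite number of slots may be used, with total energy at most $\mathcal E$. Define
$$J=-\log\ \min_{M\succeq0,\ \operatorname{tr}M\le\mathcal E}\ \mathbb E\,e^{-s^TMs/2}.$$

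**Theorem 3 (Noiseless sensors).** *The optimal closed-loop miss probability satisfies*
$$|-\log P_M-J|\le C_\alpha(1+\sqrt J),$$
*where $C_\alpha$ depends only on $\alpha$. One feedback slot suffices for this accuracy.*

*Proof.* Let $\epsilon=1/(1+\sqrt J)$.

For achievability, take a minimizing $M$ and run $B=(M/(1+\epsilon))^{1/2}$. Then use the weights $\gamma B^Tz$, where $\gamma^2=\epsilon\alpha/2$. If their energy exceeds $\epsilon\mathcal E/(1+\epsilon)$, skip the slot and declare $H_1$. By Markov's inequality, this has probability at most $\alpha/2$ under $H_0$. Otherwise declare $H_1$ when the output $z'$ exceeds the upper $\alpha/2$ quantile $\tau$ of $\mathcal N(0,1)$. The level is at most $\alpha$.

Skipping the slot can only reduce misses, so we ignore that rule. Given $s$, the output $z'$ is then normal with mean $\gamma|Bs|^2$ and variance $\gamma^2|Bs|^2+1$. Hence
$$\Pr(\text{miss}\mid s)\le\mathbb E[e^{(\tau-z')/\gamma}\mid s]=\exp\Big\{-\frac{|Bs|^2}2+\frac\tau\gamma+\frac1{2\gamma^2}\Big\}.$$
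Averaging over $s$ and using Jensen's inequality gives $-\log P_M\ge J/(1+\epsilon)-C_\alpha/\epsilon$.

For the converse, let $\mathcal A$ be the event that $H_0$ is accepted, and let $a=\Pr_0(\mathcal A)\ge1-\alpha$. For fixed $s$, a change of measure and Jensen's inequality give
$$\Pr(\mathcal A\mid s)\ge a\exp\mathbb E_0\big[z^TBs-\tfrac12|Bs|^2\,\big|\,\mathcal A\big].$$
Under $H_0$, the sum $z^TBs=\sum_tz_tb_t^Ts$ is a martingale sum with second moment $s^T\bar Ms$, where $\bar M=\mathbb E_0B^TB$. Therefore
$$\big|\mathbb E_0[z^TBs\mid\mathcal A]\big|\le\sqrt{s^T\bar Ms/a}\le\frac\epsilon2s^T\bar Ms+\frac1{2\epsilon a}.$$
The matrix $M=(\mathbb E_0[B^TB\mid\mathcal A]+\epsilon\bar M)/(1+\epsilon)$ does not depend on $s$ and has trace at most $\mathcal E$. Consequently
$$P_M\ge ae^{-1/(2\epsilon a)}\,\mathbb Ee^{-(1+\epsilon)s^TMs/2}\ge ae^{-1/(2\epsilon a)}e^{-(1+\epsilon)J}.$$
The choice of $\epsilon$ now gives both bounds. ∎

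The quantity $|Bs|^2/2$ is the exponent of a matched filter that knows $s$. One feedback slot thus removes the cost of not knowing the signal at the detector. If $s\sim\mathcal N(0,S)$, then $J=\max_M\frac12\log\det(I+SM)$ is the water-filling capacity.

### 3.2 Sensor Placement

We return to the Gauss–Markov model (1), with $A>0$. Fix an integer $d\ge1$, and let $N=dn$ sensors be deployed with spacing $\delta$. The fusion center polls $n$ distinct sensors in closed loop, each with unit gain. It also has $k_n$ free slots, where $1\le k_n=o(n)$.

Put $\Delta=d\delta$ and $\sigma_*^2=\sigma^2+\nu$. Let $R_e$ be the steady-state innovation variance for spacing $\Delta$ and noise variance $\sigma_*^2$. With $\rho=e^{-A\delta}$ and $Q=\Pi_0(1-\rho^2)$, define
$$e_\delta=\frac1{2\pi}\int_0^{2\pi}\frac{\sigma^2Q\,d\omega}{\sigma^2(1-2\rho\cos\omega+\rho^2)+Q}=\frac{\sigma^2Q}{\sqrt{[\sigma^2(1+\rho^2)+Q]^2-4\sigma^4\rho^2}} .$$
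This is the error variance of the Wiener smoother on the infinite grid.

**Theorem 4 (Gauss–Markov field).** *For every SNR and every $\alpha$, the optimal closed-loop exponent is*
$$\lim_{n\to\infty}-\frac1n\log P_M=\frac12\log\frac{R_e}{\sigma_*^2}-\frac{e_\delta}{2\sigma_*^2}. \tag{10}$$
*It is attained by polling every $d$-th sensor and then using one feedback slot. For fixed $\delta$, it is strictly increasing in $\Delta$.*

*Proof.* The signal covariance matrix $S$ has norm bounded in $N$. By Theorem 1(iii), it suffices to maximize $K(B)$. Formula (4) becomes
$$K(B)=\frac12\log\det\Big(I+\frac{BSB^T}{\sigma_*^2}\Big)-\frac{\operatorname{tr}B\Lambda B^T}{2\sigma_*^2},\qquad\Lambda=\sigma^2S(\sigma^2I+S)^{-1}.$$
The matrix $\Lambda$ is the error covariance for estimating the signal from all $N$ readings. Its diagonal entries are at least $e_\delta$, and they tend to $e_\delta$ as the distance to both ends grows. Thus $\operatorname{tr}B\Lambda B^T=ne_\delta+o(n)$, uniformly over the selections.

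It remains to maximize the determinant. Rescale so that $\sigma_*^2=1$, and write $\Pi$ for the resulting signal variance. Order the selected sensors from left to right, with gaps $\Delta_i$. The log-determinant is $\sum_iu_i$, where $u_i=\log(1+P_i)$ and the Kalman prediction variances satisfy $P_1=\Pi$ and
$$\Pi-P_{i+1}=e^{-2A\Delta_i}\Big(\Pi-\frac{P_i}{1+P_i}\Big).$$
Put $\phi(u)=\log(\Pi-1+e^{-u})$ and $\psi(u)=\log(\Pi+1-e^u)$. The recursion reads $2A\Delta_i=\phi(u_i)-\psi(u_{i+1})$. The function $\phi$ is bounded on $[0,\log(1+\Pi)]$. Summing, with $\ell=\phi-\psi$, gives
$$\sum_{i=2}^n\ell(u_i)\le2An\Delta+O(1).$$
On $[0,\log(1+\Pi))$ we have $\ell(0)=0$ and $\phi\ge\psi$, so
$$\ell''(u)=(\Pi+1)e^{u-2\psi(u)}+(\Pi-1)e^{-u-2\phi(u)}>0 .$$
Hence $\ell$ is a convex increasing bijection onto $[0,\infty)$. Jensen's inequality gives
$$\frac1n\sum_iu_i\le\ell^{-1}(2A\Delta)+o(1).$$
For uniform spacing, $u_i$ converges to the fixed point $\ell^{-1}(2A\Delta)=\log R_e$. This proves optimality and monotonicity. ∎

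For $d=1$ and $\nu=0$, every reading is collected and (10) reduces to (2). On the other hand, $e_\delta\le\sigma\sqrt Q\to0$ as $\delta\to0$. In a dense deployment the exponent is therefore the mutual information rate between the field and the polled data. It approaches $\frac12\log(1+\Gamma)$ when $\nu=0$ and $\Delta\to\infty$.

The free slot requires coherent transmission by many sensors, so we finally consider schedules without it. Each slot now returns $z_t=s(x_t)+w_t$ under $H_1$ and $z_t=w_t$ under $H_0$, with fresh noise of unit variance. The locations $x_t\in\mathbb R$ are arbitrary and may repeat. The field is centered, stationary and Gaussian, with covariance
$$r(x)=\Gamma\int\cos(\omega x)\,\mu(d\omega)$$
for a probability measure $\mu$.

Let $f(x)=\log(1+x)-x/(1+x)$. It is convex on $[0,1]$ and concave on $[1,\infty)$. Its least concave majorant $\bar f$ equals $c_*x$ for $x\le x_*$ and $f(x)$ for $x\ge x_*$. Here $x_*\approx2.1626$ and $c_*=f'(x_*)=f(x_*)/x_*\approx0.2162$.

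**Theorem 5 (One sensor per slot).** *For every $\Gamma>0$ and every $\alpha$, the following hold.*

(i) *Open-loop exponents are at most $\frac12\bar f(\Gamma)$. Closed-loop exponents are at most $\frac12\log(1+\Gamma)$.*

(ii) *If $r(x)\to0$ as $x\to\infty$, some closed-loop schedule has an exponent strictly greater than $\frac12\bar f(\Gamma)$.*

(iii) *For a dense $G_\delta$ set of measures $\mu$ in the weak topology, not depending on $\Gamma$ or $\alpha$, the optimal closed-loop exponent equals $\frac12\log(1+\Gamma)$.*

*Proof.* (i) Let $\lambda_i$ be the eigenvalues of the covariance matrix of the polled signal values. Their sum is $n\Gamma$. In open loop, $\log(p_0/p_1)$ has mean $\frac12\sum f(\lambda_i)\le\frac n2\bar f(\Gamma)$ and variance at most $n/2$ under $H_0$. Chebyshev's inequality and a change of measure give the first bound. In closed loop, the argument for (3) gives
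$$p_1/p_0\ge\prod_i(1+\lambda_i)^{-1/2}\ge(1+\Gamma)^{-n/2}.$$
Hence $P_M\ge(1-\alpha)(1+\Gamma)^{-n/2}$.

For (ii) and (iii) we use a continuity remark. Fix $n$ and a schedule with finitely many possible locations. Its conditional miss probability is a bounded continuous function of the signal values at these locations. Thus $P_M$ is continuous in their covariance matrix, while the level does not depend on that matrix. We may therefore use any covariance matrix that the field approximates arbitrarily well.

(ii) By the remark, we may use independent sites. Let $m=\lceil1/\Gamma\rceil$, $\lambda=m\Gamma$ and $p=\lambda/(1+\lambda)$. Poll a site $m$ times, and let $\xi$ be the sum of the outputs divided by $\sqrt m$. This batch contributes $\frac12f(\lambda)$ to the divergence $\mathbb E_0\log(p_0/p_1)$. Given $\xi$, a second batch at the same site contributes $\frac12[f(p)+a\xi^2]$, where
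$$a=\frac{p^2}{1+p}=\frac{\lambda^2}{(1+\lambda)(1+2\lambda)} .$$
Take the second batch exactly when $a\xi^2>m\bar f(\Gamma)$, and then move to a new site.

Let $\bar D$ and $\bar m$ be the divergence and the mean number of slots per site under $H_0$. Then
$$2\bar D-\bar m\bar f(\Gamma)\ge f(\lambda)-m\bar f(\Gamma)+\mathbb E\big(a\xi^2-m\bar f(\Gamma)\big)_+,\qquad\xi\sim\mathcal N(0,1). \tag{11}$$
If $\Gamma\ge x_*$, then $m=1$, the first two terms cancel, and the right side is positive.

If $\Gamma<x_*$, then $1\le\lambda<x_*$ and $m\bar f(\Gamma)=c_*\lambda<\lambda/4$. On this interval $a\ge\lambda/8$, and $f(\lambda)-c_*\lambda\ge f(1)-c_*>-0.024$. The last term of (11) is at least $\frac18\mathbb E(\xi^2-2)_+>0.032$. So the right side is again positive.

Use $L=\lfloor(1-\epsilon)n/\bar m\rfloor$ sites. Accept $H_0$ only if they are completed within $n$ slots and $\log(p_0/p_1)\ge(1-\epsilon)L\bar D$. The level tends to zero by the law of large numbers, and $P_M\le e^{-(1-\epsilon)L\bar D}$. For small $\epsilon$ this proves (ii).

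(iii) Call $\mu$ *rich* if, for every finite family of $\pm1$-valued random variables $\eta_i$, the matrix $\Gamma\,\mathbb E[\eta_i\eta_j]$ is a limit of matrices $r(x_i-x_j)$.

For one such matrix and one tolerance, the measures admitting an approximation form an open set. This set is also dense. Indeed, every $\mu$ is a weak limit of uniform measures on rationally independent frequencies $\omega_1,\dots,\omega_L$, with $L\to\infty$. Choose sign vectors $\eta^{(1)},\dots,\eta^{(L)}$ whose empirical correlations approximate $\mathbb E[\eta_i\eta_j]$. By Kronecker's theorem, there are points $x_i$ for which $e^{\mathrm i\omega_lx_i}$ is arbitrarily close to $\eta_i^{(l)}$ for all $l$. Applying Baire's theorem to a countable dense family of matrices and tolerances shows that the rich measures form a dense $G_\delta$ set.

For rich $\mu$, the continuity remark lets us poll finitely many variables $s(\eta)$ with $\pm1$-valued $\eta$. Here $s$ is the linear Gaussian process on an auxiliary $L^2$ space with covariance $\Gamma\langle\cdot,\cdot\rangle$. On that space take independent fair signs $\eta_1,\dots,\eta_n$ and independent variables $U_1,\dots,U_k$ uniform on $[-1,1]$. Put $k=\lceil\sqrt n\rceil$ and $b=n^{1/8}$.

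First poll $s(\eta_1),\dots,s(\eta_n)$, obtaining $z$. From a fixed finite net of the unit sphere, choose $c$ within $1/n$ of $z/|z|$. Then poll $s(\eta_j')$ for
$$\eta_j'=\operatorname{sign}\Big(\sum_ic_i\eta_i-bU_j\Big),\qquad j=1,\dots,k.$$
Let $T$ be $b/k$ times the sum of these $k$ outputs, and declare $H_1$ if $T>1$. Under $H_0$ we have $T\sim\mathcal N(0,b^2/k)$, so the level tends to zero.

Given $\eta_1,\dots,\eta_n$, the variables $b\eta_j'$ are independent. Their common mean is $\sum c_i\eta_i$ clipped to $[-b,b]$. Since $\mathbb E(\sum c_i\eta_i)^4\le3$,
$$\Big\|\frac bk\sum_j\eta_j'-\sum_i\frac{z_i}{|z|}\eta_i\Big\|_2\le\frac b{\sqrt k}+\frac{\sqrt3}b+\frac1n\longrightarrow0 .$$
Put $p=\Gamma/(1+\Gamma)$. Under $H_1$ and given $z$, the statistic $T$ is therefore normal with mean $(1+o(1))p|z|$ and variance $p+o(1)$, uniformly in $z$. For each $\epsilon\in(0,1)$ and all large $n$, the Gaussian tail bound gives
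$$\Pr(T\le1\mid z)\le C_{\epsilon,\Gamma}\,e^{-(1-\epsilon)p|z|^2/2}.$$
Under $H_1$, the variable $p|z|^2/\Gamma$ is chi-square with $n$ degrees of freedom. Hence $P_M\le C_{\epsilon,\Gamma}(1+(1-\epsilon)\Gamma)^{-n/2}$. The schedule uses $n+o(n)$ slots, and $\epsilon$ is arbitrary. ∎

Part (ii) applies to the Gauss–Markov field. In the model of [1], no placement fixed in advance is optimal at any SNR once the polls may depend on the data.

## 4. Numerical Results

The table evaluates (10) for $\nu=0$ and $\Delta\to\infty$. It compares the result with the bound $\frac12\bar f(\Gamma)$, which holds for every fixed placement, whether uniform, clustered or irregular.

| SNR | Bound for fixed placements | One feedback slot, $A\delta=0.01$ | One feedback slot, $\delta\to0$ |
|---|---|---|---|
| 10 dB | 0.744 | 1.090 | 1.199 |
| −3 dB | 0.0542 | 0.178 | 0.203 |
| −6 dB | 0.0272 | 0.0945 | 0.112 |
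| −9 dB | 0.0136 | 0.0470 | 0.0593 |

The ratio of the last column to the open-loop bound tends to $1/c_*\approx4.62$ as $\Gamma\to0$. The gain requires feedback: by eigenvalue interlacing, a free slot with fixed weights adds only $O(1)$ to an open-loop divergence of order $n$.

## 5. Conclusions

With one unconstrained linear slot available, closed-loop scheduling for two Gaussian hypotheses reduces to maximizing the function (4) over fixed schedules. A single final measurement obtains the whole gain from feedback. The same structure is optimal at finite sample size for a noiseless channel, and for arbitrary signal laws when the sensors are noiseless. For the Gauss–Markov field it leads to uniform spacing at every SNR.

Two questions remain open. The first is the exact exponent of the Gauss–Markov field with one sensor per slot, which Theorem 5 only bounds. The second is the optimal tradeoff under a general constraint when both error probabilities must decay exponentially.
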